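# Cycles for asymptotic solutions of the hypergeometric system of type $BC_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one multivalued form, a product of powers of linear functions, and $2^nn!$ explicit cycles indexed by signed permutations. The periods are the asymptotic solutions of the Heckman–Opdam system of type $BC_n$, in any rank and for any values of the three multiplicities. We compute the leading coefficients, and the value at the identity of the period that gives the hypergeometric function. A second construction gives each asymptotic solution as an integral in $n^2$ variables with Lauricella functions in the integrand.

## 0. Introduction

For the root system $A_n$, Kazarnovski-Krol [1] realized the asymptotic solutions of the hypergeometric system as periods of a single form over explicit cycles indexed by the Weyl group, and found their leading coefficients. We prove the corresponding theorem for $BC_n$. It includes $B_n$, $C_n$ and $D_n$, so together with [1] it covers all classical root systems. We first fix notation, following [2, 3].

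### 0.1. Root system and the operator of second order

The positive roots are $e_i$, $2e_i$ and $e_i\pm e_j$ $(i<j)$, with complex multiplicities $k_1$, $k_2$ and $k$ respectively. The Weyl group $W$ consists of the signed permutations. Put
$$\varrho=k_1/2+k_2,\qquad \rho_i=\varrho+(n-i)k .$$
In any number of variables, let
$$E_r=\sum_i x_i^r\partial_i,\qquad D_r=\sum_i x_i^r\partial_i^2+2k\sum_{i\ne j}\frac{x_i^r}{x_i-x_j}\partial_i,$$
$$L_{a,b}=D_2-D_1+(a+b)E_1-aE_0 .$$
Then $[E_0,E_1]=E_0$ and $[E_0,D_2]=2D_1$. The operator $L_{a,b}$ is formally self-adjoint for the density
$$M_{a,b}(x)=V(x)^{2k}\prod_i x_i^{a-1}(x_i-1)^{b-1},\qquad V(x)=\prod_{i<j}(x_i-x_j).$$
The substitution $x_i=\cosh^2(\zeta_i/2)$ turns the Heckman–Opdam operator $\sum\partial_{\zeta_i}^2+\sum_{\alpha>0}k_\alpha\coth(\alpha(\zeta)/2)\,\partial_\alpha$ into
$$L=L_{a,b},\qquad a=k_2+\tfrac12,\quad b=k_1+k_2+\tfrac12 .$$

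### 0.2. Asymptotic solutions

"Generic $\lambda$" means $\lambda\in\mathbb C^n$ outside a countable union of hyperplanes. For generic $\lambda$, the operator $L$ has a unique eigenfunction
$$\phi(\lambda,x)=x^{\lambda-\rho}(1+\cdots),$$
where the dots denote a power series without constant term in $x_2/x_1,\dots,x_n/x_{n-1},1/x_n$. Its eigenvalue is $(\lambda,\lambda)-(\rho,\rho)$. Up to a power of $4$, it is the Harish-Chandra series.

The functions $\phi(w\lambda,x)$, $w\in W$, solve the whole hypergeometric system and form a basis of its solutions [2, 3]. The hypergeometric function is
$$F(\lambda,x)=\sum_{w\in W}\frac{\mathbf c(w\lambda)}{\mathbf c(\rho)}\,\phi(w\lambda,x),\tag{0.1}$$
where
$$\mathbf c(\mu)=\prod_{i<j}\frac{\Gamma(\mu_i-\mu_j)\,\Gamma(\mu_i+\mu_j)}{\Gamma(\mu_i-\mu_j+k)\,\Gamma(\mu_i+\mu_j+k)}\prod_i\frac{\Gamma(2\mu_i)}{\Gamma(\mu_i+\varrho)\,\Gamma(\mu_i+\frac{1+k_1}2)} .$$
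It is analytic at $x=(1,\dots,1)$ and equals $1$ there [4].

### 0.3. Integral representations

In type $A$ there are several integral formulas for general multiplicity [1, 5, 6, 7]. See [8] for a recent comparison of them.

In type $BC$, the explicit formulas we know of are more restricted.

- For $k=0,1$ the system reduces to rank one [9].
- Matrix integrals cover certain families with $k=\frac12,1,2$ [10].
- There are formulas for the rational limit of type $B_2$ [11] and for the Toda limit [12].

For every root system and nonnegative multiplicities, McSwiggen and Sahi [13] proved that $F$ is the Laplace transform of a positive measure. Their measure is obtained as a limit of discrete measures. We have not found an explicit integral for the $BC_n$ system that is valid for all ranks and multiplicities.

Our first construction alternates two integral operators.

- One adds a variable. It is the Dixon–Anderson operator of [1, 6]. Its compatibility with $L_{a,b}$ is known; see [14].
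- The other shifts $a$ and $b$ by an arbitrary amount. It is a fractional integral, classical in rank one [15] and related to the Riesz distributions of [16].

Alternating operators of these two kinds is an idea of Rains [17], who used it for elliptic biorthogonal functions with integral shifts. The kernel in Lemma 4.7 is a rational analogue of his interpolation kernel and its recursive integral [18]. Diagrams, and loops around the origin attached to their arrows, come from [1].

### 0.4. Organization of the paper

Sections 1–3 define the diagrams, the cycles and the form. Section 4 states and proves the main theorems. The form there has $n^2+\binom{n+1}3$ variables. Section 5 gives an independent formula with $n^2$ variables, one for each reflection in $W$, at the cost of a non-elementary integrand.

We do not obtain the theorem for the exceptional root systems.

## 1. Diagrams

The variables are arranged in floors $m=1,\dots,n$. Floor $m$ consists of a triangular pattern $t^m_{ij}$, $1\le i\le j\le m$, and one further row $y^m=(y^m_1,\dots,y^m_m)$. We write $t^m_j=(t^m_{1j},\dots,t^m_{jj})$ for the $j$th row of the pattern.

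Let $w\in W$ be given by $we_i=\varepsilon_ie_{\sigma(i)}$, with $\varepsilon_i=\pm1$ and $\sigma\in S_n$. The top row holds the arguments:
$$t^n_{in}=x_{\sigma(i)} .$$
All other variables are variables of integration.

**Definition 1.1.** The *diagram* of $w$ has one arrow $v\to\operatorname{tar}(v)$ for each variable of integration $v$:
$$t^m_{ij}\to t^m_{i,j+1}\ \ (j<m),\qquad t^m_{im}\to y^{m+1}_i\ \ (m<n),\qquad y^m_i\to t^m_{ii}\ \ (i<m),$$
$$y^m_m\to t^m_{mm}\ \text{ if }\varepsilon_m=1,\qquad y^m_m\to 1\ \text{ if }\varepsilon_m=-1 .$$

The variables joined to $x_{\sigma(i)}$ form a path, which we call *column* $i$. We write $i\prec j$ if $\sigma(i)>\sigma(j)$. When $|x_1|>\dots>|x_n|$, this says that column $i$ is the smaller one.

**Example 1.2.** For $n=2$ and $\varepsilon_1=\varepsilon_2=1$ the diagram is
$$y^1_1\to t^1_{11}\to y^2_1\to t^2_{11}\to x_{\sigma(1)},\qquad y^2_2\to x_{\sigma(2)} .$$
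Changing the sign $\varepsilon_m$ redirects the arrow from $y^m_m$ to the point $1$.

## 2. Cycles for asymptotic solutions

Fix a small $\epsilon>0$. Let $S_0$ and $S_1$ be the circles $|\tau|=1-\epsilon$ and $|\tau-1|=\epsilon$, run counterclockwise from the point $1-\epsilon$. For $\alpha,\beta\notin\mathbb Z$, put
$$\gamma(\alpha,\beta)=\frac{S_0}{e^{2\pi\mathrm i\alpha}-1}-\frac{S_1}{e^{2\pi\mathrm i\beta}-1}.$$
This is the usual twisted cycle regularizing the segment $[0,1]$. For all integers $r,r'$,
$$\int_{\gamma(\alpha,\beta)}\tau^{\alpha+r-1}(1-\tau)^{\beta+r'-1}d\tau=B(\alpha+r,\beta+r').\tag{2.1}$$

Introduce coordinates $\tau_v$ by $v=\tau_v\operatorname{tar}(v)$. The forms we integrate have the shape
$$h\,\prod_v\tau_v^{\alpha_v-1}(1-\tau_v)^{\beta_v-1}d\tau_v,\tag{2.2}$$
where $h$ is single-valued and holomorphic near the product of the annuli $1-\epsilon\le|\tau_v|\le1+\epsilon$.

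**Definition 2.1.** The cycle $\Delta_w=\Delta_w(x)$ is the product $\prod_v\gamma(\alpha_v,\beta_v)$ in the coordinates $\tau_v$.

It is a compact twisted cycle. We may therefore differentiate under the integral sign and integrate by parts without boundary terms. The same holds for the partial products used below.

## 3. Multivalued form $\omega_w$

For a row $x$ of length $m$ and a row $u$ of length $m-1$, put
$$\Lambda(x,u)=V(x)^{1-2k}\,V(u)\prod_{i,j}(x_i-u_j)^{k-1},$$
with $\Lambda=1$ when $m=1$. For a pattern $t$ with $m$ rows and a row $y$ of length $m$, put
$$\kappa_s(t,y)=\prod_{j=2}^m\Lambda(t_j,t_{j-1})\prod_{j=1}^m\Big[\prod_{i\le j}(t_{ij}-y_j)^{(j-1)k-s}\prod_{i<j}(t_{i,j-1}-y_j)^{s-jk}\Big].$$
Set $\lambda_{n+1}=\varrho-k$ and
$$s_m=\lambda_m+\lambda_{m+1}+mk,\qquad\delta_m=(-1)^{n-m}k_1/2,$$
$$a'_m=\tfrac12+\lambda_m+\delta_m,\qquad b'_m=\tfrac12+\lambda_m-\delta_m .$$

**Definition 3.1.**
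$$\omega=\prod_{m=1}^n\kappa_{s_m}(t^m,y^m)\,M_{a'_m,b'_m}(y^m)\,\Lambda(y^m,t^{m-1}_{m-1})\ dt\,dy .$$

Up to a constant factor, $\omega$ is symmetric in the top row. So it does not depend on $w$, which only selects a branch.

Let $|x_1|>\dots>|x_n|>1$, and take $\epsilon$ small enough for this $x$. Each difference occurring in $\omega$ either joins the two ends of an arrow, or has terms of different absolute values on all the annuli. Changing its sign if necessary, write it as $A-B$, where $A=\operatorname{tar}(B)$ or $|A|>|B|$. Then put
$$(A-B)^e=A^e(1-B/A)^e,\qquad v^e=\tau_v^e\operatorname{tar}(v)^e .$$
All arguments are taken to be zero when $x$ is positive and every $\tau_v=1-\epsilon$. The resulting form is $\omega_w$.

For a difference that is not along an arrow, $B/A$ is a monomial in the $\tau_v^{\pm1}$ times a nonconstant monomial in $x_2/x_1,\dots,1/x_n$. Hence $\omega_w$ has the shape (2.2). Its integral over $\Delta_w$ is a power of $x$ times a convergent series in these ratios. The constant term of the series is $\prod_vB(\alpha_v,\beta_v)$.

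## 4. Main theorems

Put $\ell_i=\varepsilon_i\lambda_i=(w\lambda)_{\sigma(i)}$ and $d=\binom{n+1}3+\binom n2$. Define
$$\begin{aligned}N(\lambda)={}&\pi^{-n(n+1)/2}\,\Gamma(k)^d\prod_{i\le m}\Gamma\big(1-s_m+(i-1)k\big)\\&\times\prod_{i<m}\Gamma(k+\lambda_m+\lambda_i)\,\Gamma(k+\lambda_m-\lambda_i)\\&\times\prod_i\Gamma(\varrho+\lambda_i)\,\Gamma(\varrho-\lambda_i)\,\Gamma\big(\tfrac{1+k_1}2+\lambda_i\big)\end{aligned}$$
and
$$\begin{aligned}T_w={}&\prod_i\sin\pi(\varrho-\ell_i)\prod_{i<m}\sin\pi(k+\lambda_m-\ell_i)\\&\times\prod_{\substack{i<m\\ \sigma(i)>\sigma(m)}}\frac{\sin\pi(\ell_m-\ell_i)}{\sin\pi(\ell_m-\ell_i+k)}\prod_{\varepsilon_i=-1}\frac{\sin2\pi\ell_i}{\cos\pi(\ell_i+k_1/2)} .\end{aligned}$$
The indices $i,m$ run from $1$ to $n$.

**Theorem 4.1.** *Let $k\notin\mathbb Z$, let $k_1,k_2$ be arbitrary, and let $\lambda$ be generic. For every $w\in W$ and $|x_1|>\dots>|x_n|>1$,*
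$$\int_{\Delta_w(x)}\omega_w=N(\lambda)\,\mathbf c(w\lambda)\,T_w\ \phi(w\lambda,x).$$
*In particular, these $2^nn!$ periods form a basis of solutions of the hypergeometric system of type $BC_n$.*

**Theorem 4.2.** *Under the same assumptions, and for multiplicities for which (0.1) is defined,*
$$\sum_{w\in W}T_w^{-1}\int_{\Delta_w(x)}\omega_w=N(\lambda)\,\mathbf c(\rho)\,F(\lambda,x).$$
*This period tends to $N(\lambda)\,\mathbf c(\rho)$ as $x\to(1,\dots,1)$ along $x_1>\dots>x_n>1$.*

Theorem 4.2 follows at once from Theorem 4.1 and (0.1).

**Remark 4.3.** Integer values of $k$ are covered by passing to the limit. Exactly $d$ variables have $\beta_v=k$.

- For $k=1,2,\dots$, replace the second term of their cycles $\gamma$ by the segment $[1-\epsilon,1]$. This does not change the integral when $\operatorname{Re}k>0$.
- For $k=0,-1,\dots$, first multiply both sides by $(e^{2\pi\mathrm ik}-1)^d$. The $d$ cycles become $-S_1$, and $(e^{2\pi\mathrm ik}-1)\Gamma(k)$ has a finite nonzero limit.

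The root systems $B_n$, $C_n$ and $D_n$ correspond to $k_2=0$, $k_1=0$ and $k_1=k_2=0$.

**Remark 4.4.** The cycles can be carried along any path on which $0,1,x_1,\dots,x_n$ stay distinct, by applying one isotopy of the plane to all variables. So for generic $\lambda$, the local system of solutions is a subquotient of the twisted homology of a family of hyperplane arrangements.

We prove Theorem 4.1 by induction on the number of floors. Let $\Psi_0=1$ and
$$\widetilde\Psi_m(y)=\int\Lambda(y,u)\,\Psi_{m-1}(u)\,du,$$
$$\Psi_m(t_m)=\int\kappa_{s_m}(t,y)\,M_{a'_m,b'_m}(y)\,\widetilde\Psi_m(y)\,dt\,dy .$$
Here $u=t^{m-1}_{m-1}$, we omit the upper index $m$, and each variable runs over its factor of $\Delta_w$. Then $\Psi_n=\int_{\Delta_w}\omega_w$.

### 4.5. The leading term

Let $r_i^j$ be the number of $l\le j$ with $l\prec i$. We claim that the leading monomial of $\Psi_m$ is
$$\prod_{i\le m}t_{im}^{\ \ell_i-\lambda_{m+1}-k-kr_i^m}.\tag{4.1}$$
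For $m=n$ this is $x^{w\lambda-\rho}$.

To find the leading term, replace every difference not along an arrow by its larger term. Then integrate up each column by (2.1). Write
$$s=s_m,\qquad \beta_j=1-s+(j-1)k,\qquad g(z)=\Gamma(z)/\Gamma(z+k).$$
In particular $\beta_m=1-k-\lambda_m-\lambda_{m+1}$.

*Column $i<m$.* Let $r=r_i^{m-1}$. Let $\chi=1$ if $y_m$ is smaller than column $i$, that is, if $m\prec i$ or $\varepsilon_m=-1$. Otherwise let $\chi=0$.

By (4.1) for $m-1$, the variable $u_i$ has exponent
$$(\ell_i-\lambda_m-k-kr)+r+(k-1)(r+\chi).$$
Its integral gives the factor
$$\Gamma(k)\,g\big(\ell_i-\lambda_m+(1-k)(1-\chi)\big).$$
The exponent of $y_i$ in $\widetilde\Psi_m$ is then $\ell_i-\lambda_m-k(r+\chi)$. The density $M$ adds $2\lambda_m-1+2k(r+\chi)$, and $\kappa_s$ adds $-kr_i^i$. Put
$$Z_j=\ell_i+\lambda_m+k(r+\chi-r_i^j)\quad(i\le j<m),\qquad Z_m=\ell_i+\lambda_m .$$
The integral in $y_i$ gives $B(Z_i,\beta_i)$.

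Let $\chi_j=1$ if $j\prec i$, and $\chi_j=0$ otherwise. Suppose first that $\chi=\chi_m$. The exponent that $t_{ij}$ receives from the other columns is
$$\begin{aligned}&(k-1)(\chi_{j+1}-\chi_j)+\chi_j\big((j-1)k-s\big)+\chi_{j+1}\big(s-(j+1)k\big)\\&\qquad=\chi_j(\beta_j-k)-\chi_{j+1}\beta_{j+1}.\end{aligned}$$
By induction on $j$, the integral in $t_{ij}$, for $i\le j<m$, gives $\Gamma(k)g(\alpha_j)$ with
$$\alpha_j=Z_j+\beta_j-\chi_{j+1}\beta_{j+1}.$$
For either value of $\chi_{j+1}$ we have $g(\alpha_j)=G_{j+1}/G_j$, where $G_j=\Gamma(Z_j)/\Gamma(Z_j+\beta_j)$. So the integrals in $y_i,t_{ii},\dots,t_{i,m-1}$ multiply to
$$\Gamma(\beta_i)\,\Gamma(k)^{m-i}\,\frac{\Gamma(Z_m+k)}{\Gamma(Z_m+\beta_m)}\,g(Z_m).$$

The remaining case is $\varepsilon_m=-1$ and $i\prec m$. The computation is the same as for $\chi=\chi_m=1$, except that $\alpha_{m-1}=Z_m+1-k$ instead of $Z_m$. Thus $g(Z_m)$ is replaced by $g(Z_m+1-k)$.

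In both cases $t_{im}$ ends with the exponent $Z_m+\beta_m-1-kr_i^m$, as in (4.1). Column $i$ contributes
$$\frac{\Gamma(k)^{m-i+1}\,\Gamma(\beta_i)\,\Gamma(\ell_i+\lambda_m+k)}{\Gamma(1-k+\ell_i-\lambda_{m+1})}\ g(\ell_i+\ell_m)\,g(\ell_i-\ell_m+\vartheta),\tag{4.2}$$
where $\vartheta=0$ if $m\prec i$, and $\vartheta=1-k$ if $i\prec m$.

*Column $m$.* If $\varepsilon_m=1$, then $y_m$ has exponent $2\lambda_m-1$ and its integral is $B(2\lambda_m,\beta_m)$. If $\varepsilon_m=-1$, its integral is $B(a'_m,b'_m)$. In both cases the exponent of $t_{mm}$ is as in (4.1), and the contribution is
$$\frac{\Gamma(\beta_m)}{\Gamma(1-k+\ell_m-\lambda_{m+1})}\times\begin{cases}\Gamma(2\lambda_m),&\varepsilon_m=1,\\ B(a'_m,b'_m),&\varepsilon_m=-1.\end{cases}\tag{4.3}$$

Now multiply (4.2) and (4.3) over all $i<m$ and all $m$. The reflection formula gives
$$g(1-k-z)=g(z)\,\frac{\sin\pi z}{\sin\pi(z+k)},$$
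$$\frac1{\Gamma(1-k+\ell_i-\lambda_{m+1})}=\frac{\Gamma(k+\lambda_{m+1}-\ell_i)\,\sin\pi(k+\lambda_{m+1}-\ell_i)}\pi ,$$
and, for $\varepsilon_m=-1$,
$$B(a'_m,b'_m)=\frac{\Gamma(\frac{1+k_1}2+\lambda_m)\,\Gamma(2\ell_m)}{\Gamma(\frac{1+k_1}2+\ell_m)}\cdot\frac{\sin2\pi\ell_m}{\cos\pi(\ell_m+k_1/2)} .$$
The product is therefore $N(\lambda)\,\mathbf c(w\lambda)\,T_w$.

This computation also shows that each $\alpha_v$ and $\beta_v$ is either $k$ or a nonconstant affine function of $\lambda$. Hence $\Delta_w$ is defined, and the leading coefficient is nonzero, for generic $\lambda$.

### The differential equation

We use three known facts about Jack polynomials $C_\mu$ with parameter $1/k$, $k>0$, in $m$ variables. Normalize them by $\sum_{|\mu|=r}C_\mu=(x_1+\dots+x_m)^r$. Put $\widehat C_\mu=C_\mu/|\mu|!$ and $C^*_\mu=C_\mu/C_\mu(1,\dots,1)$.

**(J1)** [19] Setting $x_m=0$ in $C_\mu$ gives $C_\mu$ in $m-1$ variables, which is zero if $\mu_m>0$. Also
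$$D_2C_\mu=\sum_i\mu_i\big(\mu_i-1+2k(m-i)\big)\,C_\mu .$$

**(J2)** [20, 21] There are numbers $\binom\nu\mu$, indexed by pairs of partitions with $\nu=\mu+e_i$ for some $i$, such that
$$E_0C^*_\nu=\sum_\mu\tbinom\nu\mu C^*_\mu,\qquad(x_1+\dots+x_m)\,\widehat C_\mu=\sum_\nu\tbinom\nu\mu\widehat C_\nu .$$

**(J3)** [6] If $\mu_m=0$, then
$$C^*_\mu(x)=\frac{\Gamma(mk)}{\Gamma(k)^m}\int_{x_1>u_1>x_2>\dots>u_{m-1}>x_m}\Lambda(x,u)\,C^*_\mu(u)\,du .$$

In real integrals such as this one, differences are replaced by their absolute values. An upper index on an operator names the variables it acts on, and ${}^t$ denotes the formal transpose.

**Lemma 4.6.** *For all $a,b,k$, we have $L^x_{a,b}\Lambda={}^tL^u_{a+k,b+k}\Lambda$.*

*Proof.* After division by $\Lambda$, both sides are polynomial in $k$. So we may take $k>4$, and then boundary terms vanish in (J3).

By (J1) and (J3), the continuous function
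$$D_2^x\Lambda-{}^t(D_2+2kE_1)^u\Lambda$$
is orthogonal to all symmetric polynomials on the box of integration. These separate the points of the box, so the function is zero.

Invariance under translations and dilations gives $E_r^x\Lambda={}^tE_r^u\Lambda$ for $r=0,1$. Taking the commutator with $E_0$ gives $D_1^x\Lambda={}^t(D_1+kE_0)^u\Lambda$. Adding these identities proves the lemma. ∎

Next write $x=t_m$, and let $dt$ refer to the lower rows of the pattern. Put $\varkappa=s+1-(m-1)k$ and, for arbitrary $a,b$,
$$\mathcal D=L^x_{a,b}-L^y_{\varkappa-a,\varkappa-b}-ms(\varkappa-a-b).$$

**Lemma 4.7.** *Let $k>4$ and $s<-3$, with $(j-1)k-s\notin\mathbb Z$ for all $j\le m$. Let $x,y$ be real, with $y_i<x_i$ for $i<m$. Suppose that the segments $[y_i,x_i]$, $i<m$, and the points $x_m$, $y_m$ are pairwise disjoint. Then*
$$\int_\Sigma\mathcal D\kappa_s\,dt=0,\qquad\Sigma=\{x_i>t_{i,m-1}>\dots>t_{ii}>y_i\ \text{ for all }i<m\}.$$

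*Proof. Step 1: a Jack expansion.* Let $x_1>\dots>x_m>\max_j y_j$. Let $K_0$ be the integral of $\kappa_s$ over the polytope
$$\mathcal P=\{t_{i,j+1}>t_{ij}>t_{i+1,j+1}\}.$$
For $y_j\ll0$, put $\eta_j=1/y_j$. Then $K_0=\text{const}\cdot\prod_j(-y_j)^{-s}f_m(x,\eta)$, where $f_m$ is the mean value of
$$\prod_j\Big[\prod_{i\le j}(1-t_{ij}\eta_j)^{(j-1)k-s}\prod_{i<j}(1-t_{i,j-1}\eta_j)^{s-jk}\Big]$$
for the density $\prod_j\Lambda(t_j,t_{j-1})$ on $\mathcal P$. We claim that
$$f_m=\sum_\mu[s]_\mu\,\widehat C_\mu(x)\,C^*_\mu(\eta),\qquad[s]_\mu=\prod_i\big(s-(i-1)k\big)_{\mu_i}.\tag{4.4}$$

Both sides satisfy
$$E_0^\eta f=\Big(E_2^x+s\sum_i x_i\Big)f.\tag{4.5}$$
For the left side, substitute $t\mapsto t/(1-ct)$ in all rows, and $\eta_j\mapsto\eta_j-c$. The powers of $1-ct_{ij}$ cancel for $j<m$, and $f_m$ is multiplied by $\prod_i(1-cx_i)^s$. Differentiating at $c=0$ gives (4.5).

For the right side, use $[D_2,\sum x_i]=2E_2+2k(m-1)\sum x_i$. By (J1) and (J2),
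$$E_2\widehat C_\mu=\sum_{\nu=\mu+e_i}\big(\mu_i-(i-1)k\big)\tbinom\nu\mu\widehat C_\nu ,$$
and (4.5) follows from (J2).

Equation (4.5) determines a power series in $\eta$ from its restriction to $\eta_m=0$. On that hyperplane the two sides of (4.4) agree, by induction on $m$, (J1) and (J3). This proves (4.4).

*Step 2: $\mathcal DK_0=0$.* The operator
$$S=D_2+\big(1-(m-1)k\big)E_1=\sum_i(x_i\partial_i)^2+k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j)$$
is invariant under inversion of all the variables. It also satisfies
$$S\circ\textstyle(\prod x_i)^{-s}=(\prod x_i)^{-s}\,(S-2sE_1+ms^2).$$
Hence $S+sE_1=D_2+\varkappa E_1$ has the same eigenvalue on $C_\mu(x)$ as on $\prod_j(-y_j)^{-s}C_\mu(1/y)$. By (4.4),
$$(D_2+\varkappa E_1)^xK_0=(D_2+\varkappa E_1)^yK_0 .$$
Translation invariance and homogeneity give
$$E_0^xK_0=-E_0^yK_0,\qquad E_1^xK_0=-(E_1^y+ms)K_0 .$$
Taking the commutator with $E_0$ gives
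$$(2D_1+\varkappa E_0)^xK_0=(2D_1+\varkappa E_0)^yK_0 .$$
A linear combination of these four identities is $\mathcal DK_0=0$. By analyticity in $y$, it holds whenever all $y_j<x_m$.

*Step 3: jumps across the real axis.* For $0\le r<m$, let $K_r$ be the integral of $\kappa_s$ over the part of $\mathcal P$ where $t_{jj}>y_j$ for all $j\le r$. Here $x_{j+1}<y_j<x_j$ for $j\le r$, and $y_j<x_m$ for $j>r$. We show by induction that $\mathcal DK_r=0$ in the sense of distributions, away from the diagonals $y_i=y_j$.

The function $K_{r-1}$ extends holomorphically in $y_r$ to the upper and lower half-planes, and so does the equation. Let $y_r$ approach a point of $(x_{r+1},x_r)$. On the domain of integration we have $t_{ij}\ge t_{ii}>y_i>x_r$ for $i<r$. So the only factor containing $y_r$ that can vanish is $(t_{rr}-y_r)^e$, with $e=(r-1)k-s>0$.

The two boundary values are therefore locally uniform limits, and they satisfy the equation. They equal $K_r+e^{\mp\pi\mathrm ie}K'_r$, where $K'_r$ is the integral over the part with $t_{rr}<y_r$. Since $e\notin\mathbb Z$, the function $K_r$ is a linear combination of them.

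For $r=m-1$ the domain of integration is $\Sigma$, because the inequalities $t_{ij}>t_{i+1,j+1}$ are automatic. The integrand vanishes to order greater than $3$ on the faces of $\Sigma$ that depend on $x,y$. So $\mathcal D$ passes under the integral. This proves the lemma when $x_1>y_1>x_2>\dots>x_m>y_m$.

*Step 4: other orderings.* Substitute $t_{ij}=y_i+(x_i-y_i)\xi_{ij}$. The integral then continues analytically to complex $x,y$, as long as the segments and the two points remain disjoint and the segments do not collapse.

Any two configurations allowed in the lemma are joined by such a path: shrink the segments, move them in the complex plane, and stretch them again. At the end of the path each difference has a constant argument on $\Sigma$. So the integral is the one in the statement, times a nonzero constant. ∎

We now pass from $\Sigma$ to the cycles. The parameters are again those of Theorem 4.1.

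**Lemma 4.8.** *Let $s=s_m$ and $f=M_{a'_m,b'_m}\widetilde\Psi_m$. Then $\int(\mathcal D\kappa_s)\,f(y)\,dt\,dy=0$, where the integral is over the cycle defining $\Psi_m$.*

*Proof.* We have $\mathcal D\kappa_s=R\kappa_s$. Here $R$ is polynomial in the parameters and rational in the variables, and its denominator is a product of differences occurring in $\kappa_s$ and differences $y_i-y_j$.

If $\varepsilon_m=-1$, count $y_m$ as an extra column, the smallest one. Expand every difference between distinct columns as in Section 3. Collecting terms gives
$$R\kappa_s=\sum_\nu\kappa_\nu ,$$
where the $\kappa_\nu$ are homogeneous in each column separately and have distinct multidegrees. Each $\kappa_\nu$ is a finite sum of products of powers of the variables and of differences along arrows.

Take $k,s$ as in Lemma 4.7, and rescale the columns so that they are far apart in the prescribed order. Comparing multidegrees in that lemma gives $\int_\Sigma\kappa_\nu\,dt=0$ for each $\nu$. By homogeneity, this holds for all $0<y_i<x_i$.

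Multiply by $\prod_{i<m}y_i^{\mu_i}$, with $\operatorname{Re}\mu_i$ large, and integrate over $0<y_i<x_i$ for $i<m$. In the coordinates $\tau_v$, the result is a finite sum of products of beta functions and elementary functions of $x,y_m$. This sum vanishes. It is meromorphic in $k,s,\mu$ and analytic in $x,y_m$, so it vanishes identically.

By (2.1), the same sum is the integral of $\kappa_\nu\prod_{i<m}y_i^{\mu_i}$ over the cycles $\gamma$, with $y_m$ fixed. On the cycle, $f$ is a uniformly convergent sum of such monomials, with coefficients depending on $y_m$. Sum over $\nu$ and over these monomials, and then integrate in $y_m$. ∎

**End of the proof of Theorem 4.1.** Put
$$a_m=\tfrac12+k+\lambda_{m+1}-\delta_m,\qquad b_m=\tfrac12+k+\lambda_{m+1}+\delta_m .$$
Then
$$a_m+a'_m=b_m+b'_m=s_m+1-(m-1)k,$$
$$(a_{m-1},b_{m-1})=(a'_m+k,\ b'_m+k).$$

Suppose that $\Psi_{m-1}$ is an eigenfunction of $L_{a_{m-1},b_{m-1}}$. By Lemma 4.6 and integration by parts, $\widetilde\Psi_m$ is an eigenfunction of $L_{a'_m,b'_m}$. This also holds for $\widetilde\Psi_1=1$. By Lemma 4.8 and self-adjointness for $M_{a'_m,b'_m}$, the function $\Psi_m$ is an eigenfunction of $L_{a_m,b_m}$.

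Since $L_{a_n,b_n}=L$, the integral $\Psi_n$ is an eigenfunction of $L$. By 4.5,
$$\Psi_n=N(\lambda)\,\mathbf c(w\lambda)\,T_w\ x^{w\lambda-\rho}(1+\cdots).$$
The uniqueness of $\phi(w\lambda,x)$ completes the proof. ∎

## 5. An integral in $n^2$ variables

In this section $a=k_2+\frac12$ and $b=k_1+k_2+\frac12$ are the same on every floor. Take rows $x$ and $v$ of length $m$, and a row $u$ of length $m-1$. Let $P,Q,U$ be the monic polynomials with roots $x,v,u$. Put
$$p(z)=z(z-1),\qquad\theta_j=\frac{P(v_j)\,U(v_j)}{p(v_j)\,Q'(v_j)^2},\qquad\xi=\lambda_m-\varrho+1-k .$$
Define
$$G(\theta)=\theta_m^\xi\sum_{r\in\mathbb Z_{\ge0}^{m-1}}\frac{(-\xi)_{|r|}\,(1-k-\xi)_{|r|}}{\prod_{j<m}r_j!\,(k)_{r_j}}\prod_{j<m}\Big(\frac{\theta_j}{\theta_m}\Big)^{r_j}.$$
The sum is Lauricella's series $F_C$. Comparing coefficients shows that
$$(\theta_j\partial_{\theta_j}^2+k\,\partial_{\theta_j})\,G\quad\text{does not depend on }j\in\{1,\dots,m\}.\tag{5.1}$$

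Put
$$H=V(v)^{2-2k}\,G(\theta)\prod_{j=1}^mv_j^{1-k-a}(v_j-1)^{1-k-b}\big(P(v_j)U(v_j)\big)^{k-1}.$$
Define $\Theta_0=1$ and
$$\Theta_m(x)=V(x)^{1-2k}\int H\ V(u)^{1-2k}M_{a,b}(u)\,\Theta_{m-1}(u)\,du\,dv .$$
The arrows are $u_j\to v_j\to x_j$ for $j<m$, and $v_m\to1$. The cycle and the branches are chosen as in Sections 2 and 3, with $\theta_m^\xi$ treated as a product of powers of differences.

On the cycle, $\theta_j/\theta_m$ is $1/(x_jx_m)$ times a holomorphic function of the small ratios $x_{i+1}/x_i$ and $1/x_m$. So $G$ converges uniformly there when these ratios are small. The variables of $\Theta_n$ fill a symplectic Gelfand–Zetlin pattern, and there are $\sum_m(2m-1)=n^2$ of them.

**Theorem 5.1.** *Let $k\notin\mathbb Z$ and let $\lambda$ be generic. If $x_2/x_1,\dots,1/x_n$ are small enough, then*
$$\Theta_n(x)=\prod_{j<m}B(\lambda_j+\lambda_m,k)\,B(\lambda_j-\lambda_m,k)\prod_mB\big(\tfrac{1+k_1}2-\lambda_m,\tfrac{1-k_1}2-\lambda_m\big)\ \phi(\lambda,x),$$
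*where $j,m$ run from $1$ to $n$.*

*Proof. The differential equation.* Put $k'=1-k$, and let $L'$ be $L_{a,b}$ with $k'$ in place of $k$. Put $q(z)=a(z-1)+bz$. The polynomial $\sum_i\big(p(x_i)\partial_i^2+q(x_i)\partial_i\big)V$ is antisymmetric of degree at most $\deg V$, so it is a constant multiple of $V$. The Leibniz rule then gives
$$L_{a,b}\circ V^{1-2k}=V^{1-2k}(L'+\text{const}).$$
By self-adjointness and induction on $m$, it is enough to show that $(L'^{\,x}-L'^{\,u}-\text{const})H$ is a sum of derivatives in the $v_j$.

Let $T$ be obtained from $H$ by replacing $G$ with one monomial $\prod_{j\le m}\theta_j^{r_j}$, where $\sum_j r_j=\xi$. Put
$$e_j=r_j+k-1,\qquad X_j=\frac{P'(v_j)}{P(v_j)},\qquad Y_j=\frac{U'(v_j)}{U(v_j)},\qquad Z_j=X_j-Y_j .$$
Write $p_j=p(v_j)$ and $q_j=q(v_j)$, and let a prime on these quantities denote the derivative in $v_j$. The function $T$ depends on $x$ only through $\prod_j P(v_j)^{e_j}$. Partial fractions in $x_i$ give
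$$\begin{aligned}\frac{L'^{\,x}T}T=c_m+\sum_je_j\Big\{&p_j\Big[(1-r_j)X_j'-k'X_j^2-2X_j\sum_{l\ne j}\frac{e_l}{v_j-v_l}\Big]\\&+\big[(1-e_j)p_j'-q_j\big]X_j\Big\}.\end{aligned}$$
Here $c_m=mE\big(E-1+k'(m-1)+a+b\big)$ and $E=\sum_j e_j$. The number $E$ is the same for all monomials.

The same formula holds for $L'^{\,u}$, with $Y_j$ in place of $X_j$ and $m-1$ in place of $m$ in the constant. Direct differentiation gives
$$\begin{aligned}\frac{\partial_{v_j}(p_jZ_jT)}T={}&p_j\Big[Z_j'+e_j(X_j^2-Y_j^2)-2Z_j\sum_{l\ne j}\frac{r_j+e_l}{v_j-v_l}\Big]\\&+\big[(1-e_j)p_j'-q_j\big]Z_j .\end{aligned}$$
Subtracting, we obtain
$$(L'^{\,x}-L'^{\,u}-\text{const})\,T-\sum_je_j\,\partial_{v_j}(p_jZ_jT)=-\sum_jr_j(r_j+k-1)\,\frac{R_j}{\theta_j}\,T,$$
where
$$R_j=\theta_jp_j\Big[Z_j'+X_j^2-Y_j^2-2Z_j\sum_{l\ne j}\frac1{v_j-v_l}\Big]=\operatorname*{res}_{z=v_j}\frac{P'U-PU'}{Q^2}.$$

Now sum over the monomials of $G$. The right side becomes
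$$-\frac HG\sum_jR_j\,(\theta_j\partial_{\theta_j}^2+k\,\partial_{\theta_j})G .$$
By (5.1), this is a multiple of $\sum_jR_j$. That sum of residues is zero, because $\deg(P'U-PU')\le2m-2$ while $\deg Q^2=2m$. Hence each $\Theta_m$ is an eigenfunction of $L_{a,b}$.

*The leading term.* Replace $G$ by $\theta_m^\xi$ and proceed as in 4.5. Assume that $u_j$ has exponent $\lambda_j-\varrho-kr$ in $\Theta_{m-1}$, where $r=m-1-j$. Its total exponent is
$$(\lambda_j-\varrho-kr)+r+(2\varrho-1)+(r+1)(k-1)+\xi=\lambda_j+\lambda_m-1 .$$
So its integral gives $B(\lambda_j+\lambda_m,k)$.

The exponent of $v_j$, for $j<m$, is then
$$(\lambda_j+\lambda_m+k-1)+(r+1)(2-2k)+(2r+1)(k-1)+(1-2k-2\varrho)-2\xi=\lambda_j-\lambda_m-1 .$$
So its integral gives $B(\lambda_j-\lambda_m,k)$. The integral in $v_m$ gives
$$B(2-k-a-\xi,\ 2-k-b-\xi)=B\big(\tfrac{1+k_1}2-\lambda_m,\ \tfrac{1-k_1}2-\lambda_m\big).$$
The resulting exponent of $x_j$ is $\lambda_j-\varrho-k(m-j)$ for every $j\le m$. This closes the induction, and the uniqueness of $\phi(\lambda,x)$ completes the proof. ∎

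**Remark 5.2.** The series $F_C$ in $m-1$ variables is itself an $(m-1)$-fold Euler integral [22]. So Theorem 5.1 also gives an integral with elementary integrand in $n(3n-1)/2$ variables. Replacing $\lambda$ by $w\lambda$ gives every asymptotic solution, but the form then depends on $w$, unlike the form of Theorem 4.1. We do not know whether $n^2$ variables suffice for an elementary integrand.
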